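\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Frobenius algebras of corepresentations: arbitrary Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the structure theorem for graded Frobenius algebras to
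comodule algebras over an arbitrary Hopf algebra $H$, and to algebras
in tensor categories. In its original form the theorem holds exactly
when $H$ is cosemisimple. We also construct, in a semisimple symmetric
tensor category, a simple algebra which is not Morita equivalent to
any Frobenius algebra.
\end{abstract}

\section{Introduction and preliminaries}

Group algebras of finite groups, semisimple algebras and finite
dimensional Hopf algebras all carry a non-degenerate associative
bilinear form. The theory of algebras with this property, the
Frobenius algebras, goes back to Brauer, Nesbitt and Nakayama; see
\cite{lam}. The notion has a meaning in any monoidal category
\cite{fuchs}, and one would like to recognize the Frobenius algebras
of a given category from data belonging to ordinary ring theory.

D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu
\cite{dnn} considered this problem for the category $\M^H$ of right
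comodules over a Hopf algebra $H$, and solved it for group algebras
$H=kG$. By \cite[Theorem 4.3]{dnn}, a finite dimensional $G$-graded
algebra $A$ is $\sigma$-graded Frobenius if and only if
$A_\sigma\simeq A_e^*$ as left $A_e$-modules and every non-zero graded
left ideal has a non-zero component of degree $\sigma$. It follows
that graded semisimple algebras are graded Frobenius. The same authors
later showed that these algebras are graded symmetric \cite{dnn2}, and
studied the passage to smash products and to invariants for finite
dimensional $H$ \cite{dnn3,dnn4}. Frobenius forms which are invariant
up to a grouplike element were investigated by Kasprzak \cite{kas} and
Shimizu \cite{sh1}, under the name of grouplike cointegrals.

Our main result, Theorem \ref{main}, removes every restriction on $H$.
Let $\sigma\in H$ be grouplike, let $A$ be a finite dimensional
$H$-comodule algebra with coinvariants $B$, and let $A^{[\sigma]}$ be
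the largest quotient comodule of $A$ on which $H$ coacts through
$\sigma$. Then $A$ is $\sigma$-Frobenius if and only if
$A^{[\sigma]}\simeq B^*$ as left $B$-modules and no non-zero left
ideal of $A$ vanishes in $A^{[\sigma]}$. The isomorphism may even be
weakened to the requirement that $A^{[\sigma]}$ has a cyclic socle.
The proof rests on Section \ref{sforms}, where we also show that the
left and right $H$-Frobenius properties of \cite{dnn} always coincide.
This was proved in \cite[Theorem 2.5]{dnn} for an injective antipode.

The rest of Section \ref{schar} decides when the quotient
$A^{[\sigma]}$ can be traded for a subspace, as in the graded case.
This is possible whenever $A$ is injective as a comodule, at the price
of a shift by the distinguished grouplike element $g$ of $H$ (Theorem
\ref{injective}). Consequently $A$ is $g$-Frobenius whenever its
category of Hopf modules is semisimple, whatever $H$ is. The criterion
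of \cite{dnn} holds unchanged for all $A$ if and only if $H$ is
cosemisimple (Theorem \ref{sharp}). In Section \ref{ssym} we give a
criterion for symmetric algebras, and Section \ref{sex} contains
examples.

In Section \ref{stensor} we prove the main theorem in an arbitrary
tensor category, and ask whether the condition on ideals is automatic
for a simple algebra in a semisimple category, as it is for gradings.
In a finite tensor category, every simple algebra is Morita equivalent
to a Frobenius algebra. This was conjectured by Shimizu \cite{sh2} and
proved by Coulembier, Stroi\'nski and Zorman \cite{csz}, after work of
Skryabin \cite{sk} on comodule algebras. Theorem \ref{delannoy} shows
that it fails in the Delannoy category \cite{hss}, which is semisimple
and symmetric. Coulembier and Sherman \cite{cs} ask whether artinian
simple algebras in tensor categories are absolutely flat, and our
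algebra is not. It does not settle the commutative case of their
question, nor the case of cosemisimple Hopf algebras; see Remark
\ref{open}.

We work over a field $k$ and refer to \cite{DNR} for Hopf algebras.
Throughout, $H$ is a Hopf algebra with antipode $S$, not assumed to be
injective or surjective, and $\sigma\in H$ is a grouplike element.
Comodules are right comodules. We write $\rho(m)=\sum m_0\ot m_1$ for
a coaction, and $h^*\cdot m=\sum h^*(m_1)m_0$ for $h^*\in H^*$. An
ideal which is a subcomodule is called costable. Until Section
\ref{stensor}, $A$ is a non-zero finite dimensional $H$-comodule
algebra and $B=A^{co\,H}$.

\section{$\sigma$-Frobenius comodule algebras}\label{sforms}

For a comodule $M$, let $K_\sigma(M)$ be the span of the elements
$h^*\cdot m-h^*(\sigma)m$, with $h^*\in H^*$ and $m\in M$. Put
$$M_\sigma=\{m\in M\mid \rho(m)=m\ot\sigma\},\qquad
M^{[\sigma]}=M/K_\sigma(M).$$
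The dual of $M^{[\sigma]}$ is the space
$$I_\sigma(M)=\Big\{\lambda\in M^*\ \Big|\
\sum\lambda(m_0)m_1=\lambda(m)\sigma\mbox{ for all }m\in M\Big\}.$$
If $H=kG$, then $K_\sigma(M)$ is the sum of the homogeneous components
of degree different from $\sigma$, so $M^{[\sigma]}\simeq M_\sigma$.
Left and right multiplications by elements of $B$ are colinear maps
$A\to A$. Hence $A_\sigma$, $A^{[\sigma]}$ and $I_\sigma(A)$ are
$B$-bimodules.

\begin{definition}
A form $\lambda\in A^*$ is non-degenerate if the bilinear form
$(x,a)\mapsto\lambda(xa)$ is so. The comodule algebra $A$ is
$\sigma$-Frobenius if $I_\sigma(A)$ contains a non-degenerate form.
\end{definition}

By \cite[Theorems 2.4 and 4.1]{dnn}, the $1$-Frobenius algebras are
the Frobenius algebras in $\M^H$, and for $H=kG$ we recover the
$\sigma$-graded Frobenius algebras.

Let $k_\sigma$ be the one dimensional comodule defined by $\sigma$,
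and let $A^{(S^2)}$ be the algebra $A$ with the coaction
$a\mapsto\sum a_0\ot S^2(a_1)$. Give $A^*$ the coaction determined by
$\sum f_0(a)f_1=\sum f(a_0)S(a_1)$. With its usual actions, $A^*$ is an
object of both categories of Hopf modules $\M^H_A$ and
${}_{A^{(S^2)}}\M^H$; see \cite[Section 2]{dnn}.

\begin{proposition}\label{leftright}
The following assertions are equivalent.\\
(i) $A$ is $\sigma$-Frobenius.\\
(ii) $k_{\sigma^{-1}}\ot A\simeq A^*$ in $\M^H_A$.\\
(iii) $A^{(S^2)}\ot k_{\sigma^{-1}}\simeq A^*$ in
${}_{A^{(S^2)}}\M^H$.\\
In particular, $A$ is left $H$-Frobenius in the sense of \cite{dnn} if
and only if it is right $H$-Frobenius.
\end{proposition}
\begin{proof}
A form $\lambda$ lies in $(A^*)_{\sigma^{-1}}$ if and only if
$\sum\lambda(a_0)S(a_1)=\lambda(a)\sigma^{-1}$ for all $a$. Applying
$S$ shows that any $\lambda\in I_\sigma(A)$ satisfies this relation.
Conversely, the relation gives
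$$\lambda(a)1=\sum\lambda(a_0)S(a_1)a_2=\sigma^{-1}\sum\lambda(a_0)a_1.$$
Thus $(A^*)_{\sigma^{-1}}=I_\sigma(A)$. In each of (ii) and (iii), a
morphism from the left hand side to $A^*$ is determined by the image
$\lambda$ of the generator, which may be any element of
$(A^*)_{\sigma^{-1}}$. The morphism is $a\mapsto\lambda(a-)$ in the
first case and $a\mapsto\lambda(-a)$ in the second. Each of these is
bijective exactly when $\lambda$ is non-degenerate.
\end{proof}

\begin{lemma}\label{forms}
Let $\lambda\in I_\sigma(A)$.\\
(1) The right ideal $\{x\mid\lambda(xA)=0\}$ is costable. If $S$ is
injective, so is the left ideal $\{a\mid\lambda(Aa)=0\}$.\\
(2) If $\lambda$ is non-degenerate, then $b\mapsto\lambda(b-)$ and
$b\mapsto\lambda(-b)$ are bijections from $B$ to $I_\sigma(A)$.
\end{lemma}
\begin{proof}
For $x,a\in A$ we have
\begin{equation}\label{move}
\sum\lambda(x_0a)x_1=\sum\lambda(x_0a_0)x_1a_1S(a_2)
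=\sigma\sum\lambda(xa_0)S(a_1).
\end{equation}
If $\lambda(xA)=0$, the last term vanishes for all $a$. If
$\lambda(Aa)=0$, the first term vanishes for all $x$. This gives (1).

Both maps in (2) are injective and take values in $I_\sigma(A)$. Any
$\mu\in I_\sigma(A)$ equals $\lambda(x-)$ for some $x\in A$, and by
(\ref{move})
$$\sum\lambda(x_0a)x_1=\sigma\sum\mu(a_0)S(a_1)=\mu(a)1=\lambda(xa)1$$
for all $a$. By non-degeneracy $\rho(x)=x\ot1$. So the first map is
bijective, and by dimension so is the second.
\end{proof}

\section{Characterizing $\sigma$-Frobenius algebras}\label{schar}

We call $A$ left (right) $\sigma$-faithful if $K_\sigma(A)$ contains
no non-zero left (right) ideal. When $H=kG$, the largest left or right
ideal inside $K_\sigma(A)$ is graded, so this is the notion used in
\cite{dnn}.

\begin{theorem}\label{main}
Let $H$ be any Hopf algebra. The following assertions are
equivalent.\\
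(i) $A$ is $\sigma$-Frobenius.\\
(ii) $A$ is left $\sigma$-faithful, and $A^{[\sigma]}\simeq B^*$ as
left $B$-modules.\\
(iii) $A$ is left $\sigma$-faithful, and the socle of the left
$B$-module $A^{[\sigma]}$ is cyclic.\\
They are also equivalent to the right hand versions of (ii) and (iii).
\end{theorem}
\begin{proof}
Write $\overline a$ for the class of $a$ in $A^{[\sigma]}$.

(i)$\Rightarrow$(ii) Let $\lambda\in I_\sigma(A)$ be non-degenerate.
Since $K_\sigma(A)\subseteq\Ker\lambda$, the algebra $A$ is left
$\sigma$-faithful. The transpose of the bijection
$b\mapsto\lambda(b-)$ of Lemma \ref{forms} is a bijection
$\phi:A^{[\sigma]}\to B^*$, with $\phi(\overline a)(b)=\lambda(ba)$.
It is left $B$-linear, since
$\phi(\overline{ca})(b)=\phi(\overline a)(bc)$ for $c\in B$.

(ii)$\Rightarrow$(iii) Let $J$ be the Jacobson radical of $B$. The
socle of $B^*$ is $(B/J)^*\simeq B/J$.

(iii)$\Rightarrow$(i) A cyclic semisimple module is a direct summand
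of $B/J$, so the socle of $A^{[\sigma]}$ embeds in $B^*$. As $B^*$ is
injective, this embedding extends to a morphism
$\phi:A^{[\sigma]}\to B^*$, which is again injective. Define
$\lambda\in I_\sigma(A)$ by $\lambda(a)=\phi(\overline a)(1)$. The
$B$-linearity of $\phi$ gives
\begin{equation}\label{phi}
\phi(\overline a)(b)=\lambda(ba)\qquad(a\in A,\ b\in B).
\end{equation}
Suppose that $\lambda(Aa)=0$. By (\ref{phi}),
$\phi(\overline{xa})=0$ for every $x\in A$. Hence
$Aa\subseteq K_\sigma(A)$, and $a=0$. Thus $\lambda$ is
non-degenerate.

For the right hand versions use the bijection $b\mapsto\lambda(-b)$
and the formula $\phi(\overline a)(b)=\lambda(ab)$.
\end{proof}

For some Hopf algebras the faithfulness condition can be omitted. The
next result applies, for instance, to actions of finite $p$-groups in
characteristic $p$.

\begin{corollary}
If the coradical of $H$ is $k$, then $A$ is a Frobenius algebra in
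$\M^H$ if and only if $A^{[1]}\simeq B^*$ as left $B$-modules.
\end{corollary}
\begin{proof}
Necessity is part of Theorem \ref{main}. Given an isomorphism $\phi$,
define $\lambda$ as above. Since $\phi$ is surjective, (\ref{phi})
shows that the subcomodule $\{x\mid\lambda(xA)=0\}$ contains no
non-zero element of $B$. Every non-zero comodule has non-zero
coinvariants, so this subcomodule is zero.
\end{proof}

Suppose now that $A$ is injective as a comodule. Since $k1\subseteq A$,
the trivial comodule has a finite dimensional injective envelope. We
use the following consequences of this, for which see
\cite[Chapter 5]{DNR}. The antipode is bijective, the spaces of left
and of right integrals on $H$ have dimension one, and there are
$0\neq t\in H^*$ and a grouplike element $g\in H$, called
distinguished, such that
\begin{equation}\label{int}
\sum h_1t(h_2)=t(h)1,\qquad \sum t(h_1)h_2=t(h)g\qquad(h\in H).
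\end{equation}

\begin{lemma}\label{average}
In this situation, the formula
$P_\sigma(m)=\sum t(\sigma^{-1}m_1)m_0$ induces a natural map
$M^{[\sigma g]}\to M_\sigma$, which is bijective for every injective
comodule $M$.
\end{lemma}
\begin{proof}
Applying (\ref{int}) to $\sigma^{-1}h$ we get
$$\sum h_1t(\sigma^{-1}h_2)=t(\sigma^{-1}h)\sigma,\qquad
\sum t(\sigma^{-1}h_1)h_2=t(\sigma^{-1}h)\sigma g.$$
The first relation gives $P_\sigma(M)\subseteq M_\sigma$, and the
second gives $P_\sigma(h^*\cdot m)=h^*(\sigma g)P_\sigma(m)$. So the
map is defined, and it is clearly natural.

Take $M=H$. Then $H_\sigma=k\sigma$ and
$P_\sigma(h)=t(\sigma^{-1}h)\sigma$, so the map is onto. If
$\mu\in I_{\sigma g}(H)$, then $h\mapsto\mu(\sigma gh)$ is a right
integral. Hence $\dim H^{[\sigma g]}\leq1$, and the map is bijective.
Both functors commute with direct sums, and any injective comodule is
a direct summand of a direct sum of copies of $H$.
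\end{proof}

\begin{theorem}\label{injective}
Assume that $A$ is injective as an $H$-comodule, and let $g$ be the
distinguished grouplike element of $H$. The following assertions are
equivalent.\\
(i) $A$ is $\sigma g$-Frobenius.\\
(ii) $A_\sigma\simeq B^*$ as left $B$-modules, and $L_\sigma\neq0$ for
every non-zero costable left ideal $L$.\\
(iii) $A_\sigma\simeq B^*$ as right $B$-modules, and $L_\sigma\neq0$
for every non-zero costable right ideal $L$.
\end{theorem}
\begin{proof}
By Lemma \ref{average}, $K_{\sigma g}(A)$ is the kernel of $P_\sigma$
on $A$. By naturality, $A^{[\sigma g]}\simeq A_\sigma$ as
$B$-bimodules. In view of Theorem \ref{main}, it remains to compare the
conditions on ideals. We do this on the left; the right side is
similar.

If $A$ is left $\sigma g$-faithful and $L$ is a non-zero costable left
ideal, then $0\neq P_\sigma(L)\subseteq L_\sigma$. Conversely, let $N$
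be the largest left ideal contained in $K_{\sigma g}(A)$. It is the
intersection of the left ideals $\{a\mid\lambda(Aa)=0\}$ over
$\lambda\in I_{\sigma g}(A)$, so it is costable by Lemma \ref{forms}.
Since $S$ is bijective, $N$ has duals on both sides in $\M^H$. Thus
$-\ot N$ has an exact left adjoint, and $A\ot N$ is an injective
comodule. The colinear map $n\mapsto1\ot n$ is split by the
multiplication $A\ot N\to N$, so $N$ is injective as well. Lemma
\ref{average} now gives $N_\sigma=P_\sigma(N)=0$. The condition in (ii)
forces $N=0$.
\end{proof}

If $H$ is cosemisimple, then all comodules are injective and
$t(1)\neq0$, so that $g=1$. Theorem \ref{injective} is then
\cite[Theorem 4.3]{dnn}, with $H$ in place of $kG$. In general, taking
$\sigma=1$ yields the following.

\begin{corollary}\label{coinv}
If $A$ is injective as a comodule, then $A$ is $g$-Frobenius if and
only if $B$ is a Frobenius algebra and every non-zero costable left
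(or right) ideal of $A$ intersects $B$ non-trivially.
\end{corollary}

Next we extend \cite[Corollary 4.5]{dnn} to all Hopf algebras. For
finite dimensional $H$, this is closely related to the formula
expressing the Nakayama functor of a module category through its
relative Serre functor \cite{fss,sh2}.

\begin{corollary}\label{semisimple}
If the category $\M^H_A$ is semisimple, then $H$ has non-zero
integrals and $A$ is $g$-Frobenius.
\end{corollary}
\begin{proof}
Regard $A\ot H$ as an object of $\M^H_A$, with the coaction on the
second factor and with $a\in A$ acting by right multiplication by
$\rho(a)$. Then $\rho:A\to A\ot H$ is a monomorphism in $\M^H_A$. It
splits, so $A$ is an injective comodule. The algebra $B$ is the
endomorphism algebra of $A$ in $\M^H_A$, so it is semisimple, and hence
Frobenius. A costable right ideal is a direct summand of $A$ in
$\M^H_A$, so it is generated by an idempotent of $B$. Apply Corollary
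\ref{coinv}.
\end{proof}

We can now determine the range of validity of the original criterion.

\begin{theorem}\label{sharp}
The following assertions are equivalent for a Hopf algebra $H$.\\
(i) $H$ is cosemisimple.\\
(ii) A finite dimensional comodule algebra $A$ is Frobenius in $\M^H$
if and only if $B$ is Frobenius and every non-zero costable left ideal
intersects $B$ non-trivially.\\
(iii) A finite dimensional comodule algebra $A$ is self-injective as a
$k$-algebra whenever $B$ is Frobenius and every non-zero costable
one-sided ideal intersects $B$ non-trivially.
\end{theorem}
\begin{proof}
Corollary \ref{coinv} gives (i)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(iii) is clear. Suppose that $H$ is not cosemisimple.
By the dual Maschke theorem, the trivial comodule is not injective. Its
injective envelope therefore contains a finite dimensional comodule $X$
with $\dim X\geq2$, whose socle $kx$ is trivial. Let $A=k\oplus X$,
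with $X^2=0$. This is a local comodule algebra, and $B=k\oplus kx$ is
Frobenius. A non-zero costable one-sided ideal is either $A$ or a
subcomodule of $X$, so it contains $x$. But the socle of the left
$A$-module $A$ is $X$, which is not simple. Thus $A$ is not
self-injective, and (iii) fails.
\end{proof}

In this proof, $A$ has the same bimodules $A_\sigma$ as the Frobenius
algebra $B$ with the trivial coaction, and both satisfy the condition
on ideals. So for non-cosemisimple $H$ no criterion can be expressed in
terms of these data alone.

\section{Symmetric comodule algebras}\label{ssym}

It was observed in \cite[Remark 5.3]{dnn} that a symmetric $A_e$ and
$e$-faithfulness do not make a graded algebra graded symmetric. A
criterion does exist once $B$ is replaced by its central part.

Let $H$ be cosovereign, with sovereign character $u$, and let $f$ be
the algebra automorphism $a\mapsto u^{-1}\cdot a$ of $A$. By
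\cite[Section 2]{dnn3}, $A$ is $(H,u)$-symmetric if and only if there
is a non-degenerate $\lambda\in I_1(A)$ with
$\lambda(ba)=\lambda(af(b))$ for all $a,b\in A$. Let $Z=B\cap Z(A)$,
and let $C$ be the subspace spanned by $K_1(A)$ and the elements
$ba-af(b)$. Then $ZC\subseteq C$.

\begin{theorem}
$A$ is $(H,u)$-symmetric if and only if $A/C\simeq Z^*$ as
$Z$-modules and $C$ contains no non-zero two-sided ideal.
\end{theorem}
\begin{proof}
The algebra $A$ is $(H,u)$-symmetric precisely when some
non-degenerate form $\lambda$ vanishes on $C$. For such a form, $C$
contains no non-zero ideal. By Lemma \ref{forms}, the elements of
$I_1(A)$ are the forms $\lambda(c-)$ with $c\in B$. Since
$\lambda(c(ba-af(b)))=\lambda((cb-bc)a)$, the form $\lambda(c-)$
vanishes on $C$ if and only if $c\in Z$. Hence $(A/C)^*\simeq Z$ as
$Z$-modules.

Conversely, let $\phi:A/C\to Z^*$ be an isomorphism, and put
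$\lambda(a)=\phi(a+C)(1)$. Then $\phi(a+C)(c)=\lambda(ca)$ for
$c\in Z$, so the left ideal $N=\{a\mid\lambda(Aa)=0\}$ lies in $C$. It
is two-sided, because $\lambda(xaf(b))=\lambda(bxa)$. Thus $N=0$.
\end{proof}

For a $G$-graded algebra and $u=\varepsilon$, the two modules in the
theorem are $A_e/\sum_{\tau\in G}[A_\tau,A_{\tau^{-1}}]$ and
$(Z(A)\cap A_e)^*$.

\section{Examples}\label{sex}

The first example shows that the shift by $g$ in Theorem
\ref{injective} is needed.

\begin{example}
Assume that ${\rm char}\,k\neq2$. Let $H$ be Sweedler's Hopf algebra,
generated by a grouplike element $c$ and an element $y$, with $c^2=1$,
$y^2=0$, $cy=-yc$ and $\Delta(y)=y\ot c+1\ot y$. The coefficient of $y$
in the basis $1,c,y,cy$ is a left integral, and $g=c$. The subalgebra
$A=k\oplus ky$ is a direct summand of the comodule $H$, so it is
injective. We have $B=k$, and every non-zero subcomodule of $A$
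contains $1$. Hence $A$ is $c$-Frobenius. It is not Frobenius in
$\M^H$, since $A^{[1]}=0$.
\end{example}

The proof of Theorem \ref{sharp} shows that the conditions of
\cite{dnn} are not sufficient in general. Neither of them is necessary.

\begin{example}
Let $H$ be the coordinate algebra of the group scheme of invertible
upper triangular $2\times2$ matrices. Let $V$ be the standard
representation, and let $W$ be its one dimensional socle. Note that
$V/W\not\simeq W$. The trace is an invariant non-degenerate form on
$A=\End(V\oplus W)$, so $A$ is Frobenius in $\M^H$. On the other hand,
$B=\End^H(V\oplus W)$ is the algebra of triangular $2\times2$ matrices,
which is not self-injective. The maps vanishing on $W\oplus W$ form a
costable left ideal, isomorphic to $\Hom(V/W,V\oplus W)$. This ideal
has no non-zero coinvariants.
\end{example}

\section{Tensor categories and simple algebras}\label{stensor}

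By a tensor category we mean a $k$-linear abelian rigid monoidal
category $\C$, with objects of finite length, finite dimensional Hom
spaces and $\End(\one)=k$; see \cite{egno}. Let $A$ be an algebra in
$\C$ with multiplication $m$, let $\sigma$ be an invertible object, and
put
$$B=\Hom(\one,A),\qquad T=\Hom(A,\sigma).$$
An element $b\in B$ defines multiplication maps $l_b,r_b:A\to A$, and
$T$ is a left $B$-module by $b\lambda=\lambda r_b$. For $\lambda\in T$,
let $\theta_\lambda:A\to\sigma\ot A^*$ be adjoint to $\lambda m$. Its
kernel is the largest right ideal contained in $\Ker\lambda$. We call
$A$ $\sigma$-Frobenius if some $\theta_\lambda$ is an isomorphism. We
call it right $\sigma$-faithful if no non-zero right ideal is
annihilated by all elements of $T$.

\begin{theorem}\label{tensor}
(1) $A$ is $\sigma$-Frobenius if and only if it is right
$\sigma$-faithful and $T$ is a cyclic left $B$-module. In this case
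$T\simeq B$.\\
(2) If $\C$ is semisimple, then $A$ is $\sigma$-Frobenius if and only
if $\Hom(\sigma,A)\simeq B^*$ as right $B$-modules and
$\Hom(\sigma,L)\neq0$ for every non-zero right ideal $L$.\\
(3) If $\C$ is not semisimple, the criterion in (2) fails for
$\sigma=\one$.
\end{theorem}
\begin{proof}
(1) Let $\theta_\lambda$ be an isomorphism. Then $A$ is right
$\sigma$-faithful, and applying $\Hom(\one,-)$ shows that
$b\mapsto\lambda l_b$ is a bijection $B\to T$. If $\lambda r_b=0$, then
$b$ pairs to zero with $\sigma\ot A^*$, so $b=0$. By dimension,
$b\mapsto\lambda r_b$ is also a bijection $B\to T$.

Conversely, let $T=B\lambda$. A right ideal annihilated by $\lambda$ is
annihilated by every $\lambda r_b$, so it is zero. Thus
$\theta_\lambda$ is a monomorphism between objects of the same length.

(2) Composition is a perfect pairing
$T\times\Hom(\sigma,A)\to\End(\sigma)=k$, which identifies the right
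$B$-module $\Hom(\sigma,A)$ with $T^*$. A subobject $L$ of $A$ is
annihilated by $T$ if and only if $\Hom(\sigma,L)=0$. Now use (1).

(3) The object $\one$ is not injective, since otherwise every
$Y\simeq\one\ot Y$ would be. So there is a non-split extension $X$ of a
simple object by $\one$. As in Theorem \ref{sharp}, the algebra
$A=\one\oplus X$ with $X^2=0$ satisfies both conditions of (2). But for
every $\lambda:A\to\one$, the right ideal $X\cap\Ker\lambda$ is
non-zero.
\end{proof}

An algebra is simple if it is non-zero and has no two-sided ideals in
$\C$ other than $0$ and itself. We show that simplicity does not imply
faithfulness, even when $\C$ is semisimple.

Let $\D$ be the Delannoy category over $k$, constructed by Harman and
Snowden \cite{hs} from the group of order preserving bijections of the
real line. Let $O\in\D$ be the Schwartz space of the line. We need only
the following facts from \cite[\S9.6]{hs} and
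\cite[\S\S1, 4, 5, 7]{hss}.
\begin{itemize}
\item[(a)] $\D$ is a semisimple symmetric tensor category, and $O$ is a
commutative separable algebra in $\D$.
\item[(b)] $O=\one\oplus L_\bullet\oplus L_\circ$ and
$L_\bullet\ot L_\bullet\simeq
L_\bullet\oplus L_{\bullet\bullet}\oplus L_{\bullet\bullet}$, where
$\one$, $L_\bullet$, $L_\circ$, $L_{\bullet\bullet}$ are pairwise
non-isomorphic simple objects.
\item[(c)] $\End(L_\bullet)=k$, and $L_\bullet$ has categorical
dimension $-1$.
\end{itemize}
Our starting point is that $L_\bullet$ is closed under multiplication.
This reflects its description by half-open intervals in \cite{hss}, and
is not claimed to be new. A related pathology is given in \cite{cs}: a
commutative algebra with zero radical which is not a product of simple
algebras.

\begin{theorem}\label{delannoy}
Over any field, $\D$ contains a simple algebra $E$ with
$\Hom(\one,E)=k$ which is not injective as a right module over itself.
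This algebra is not Morita equivalent to a Frobenius algebra, and it is
not absolutely flat.
\end{theorem}
\begin{proof}
Since $\D$ is symmetric, we may describe morphisms by multilinear
formulas on elements. We first note that
\begin{equation}\label{reduced}
\mbox{a subobject $X$ of $O$ or of $O\ot O$ with $X^2=0$ is zero.}
\end{equation}
Indeed, both algebras are commutative and separable, so their module
categories are semisimple. The ideal generated by $X$ has square zero
and is generated by an idempotent.

{\it Step 1: an idempotent.} Put $R=L_\bullet$. By (b), the
multiplication of $O$ restricts to $m:R\ot R\to R$. It is non-zero by
(\ref{reduced}), so it is an epimorphism. The space $\Hom(R,R\ot R)$
has dimension one, and contains a unique $\delta$ with $m\delta=\id$.
Define
$$p=(\id\ot m)(\delta\ot\id):R\ot R\to R\ot R.$$
By associativity $mp=m$. Hence $mp\delta=\id$, and $p\delta=\delta$ by
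uniqueness.

Let $V$ be the object $R$, regarded without its multiplication. Make
$Q=V\ot R\ot V^*$ an associative algebra without unit by
$$(v\ot r\ot f)(v'\ot r'\ot f')=f(v')\,v\ot rr'\ot f'.$$
The space $\Hom(\one,Q)\simeq\Hom(R,R\ot R)$ is spanned by
$e=(\delta\ot\id)\,{\rm coev}_V$. Left multiplication by $e$ is
$p\ot\id$, so $p\delta=\delta$ gives $e^2=e$. Let $E=eQe$. This is an
algebra with unit $e$, and $\Hom(\one,E)=ke$.

{\it Step 2: $E$ is simple.} Let $I$ be a non-zero subobject of $Q$.
The morphism $V^*\ot I\ot V\to R$ adjoint to the inclusion is non-zero,
so it is an epimorphism. Therefore $QIQ=V\ot R^3\ot V^*=Q$, where
$R^3=R$ is the threefold product. If $I$ is a non-zero ideal of $E$,
then $I=eIe$, and
$$E=e(QIQ)e=(eQe)I(eQe)\subseteq I.$$

{\it Step 3: $p\neq\delta m$.} Let $\tau:R\to\one$ be the partial trace
of $m$, so that $\tau(r)$ is the trace of multiplication by $r$. By
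(b), $\tau=0$. Tracing out the second factor of $R\ot R$ gives
$\tr(p)=\tr((\id\ot\tau)\delta)=0$. On the other hand,
$\tr(\delta m)=\tr(m\delta)=-1$ by (c).

{\it Step 4: for every $W\in\D$, any $R$-linear morphism
$W\ot R^*\to R$ is zero.} Here $R$ acts on $R^*$ by $(fr)(s)=f(rs)$,
and on $W\ot R^*$ through $R^*$. Let $Y$ be the largest subobject of
$R\ot R\subseteq O\ot O$ on which
$$z(r\ot1)=z(1\ot r)\qquad(r\in R).$$
Under the adjunction $\Hom(W\ot R^*,R)\simeq\Hom(W,R\ot R)$, the
$R$-linear morphisms correspond to the morphisms $W\to Y$. So we must
show that $Y=0$.

For $z\in Y$ and $w\in R\ot R$ we have $zw=z(1\ot m(w))$. Hence
$Y\cap\Ker m$ has square zero, and vanishes by (\ref{reduced}). If
$Y\neq0$, then $m:Y\to R$ is an isomorphism, and its inverse is
$\delta$. By commutativity, $Y$ is stable under multiplication by
$1\ot R$, and $m$ is linear for this action. So $\delta$ is linear too,
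that is, $\delta(rs)=\delta(r)(1\ot s)$. This says that $\delta m=p$,
contrary to Step 3.

{\it Step 5: $E$ is not self-injective.} Let $R$ act on $Q$ through the
middle factor, and denote the action by $x\cdot r$. Since $R$ is
commutative, $(xy)\cdot r=x(y\cdot r)=(x\cdot r)y$. Thus the projection
$x\mapsto exe$ is $R$-linear. Moreover, $j(r)=e\cdot r$ defines a
multiplicative morphism $j:R\to E$, with
$x\cdot r=xj(r)=j(r)x$ for $x\in E$. Regard right $E$-modules as
$R$-modules through $j$, and put $U=V\ot V^*$. Then $E$ is a direct
summand of the $R$-module $Q\simeq U\ot R$, and $E^*$ is a direct
summand of $U^*\ot R^*$.

Let $E$ act on $E\ot E^*$ through $E^*$. An $E$-linear morphism
$E\ot E^*\to E$ extends to an $R$-linear morphism
$E\ot U^*\ot R^*\to U\ot R$. Moving $U$ to the source by duality and
using Step 4, we see that it is zero. But the morphism $E\to E\ot E^*$
adjoint to the multiplication is an $E$-linear monomorphism. It cannot
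split, so $E$ is not injective.

{\it Step 6: the remaining assertions.} Let $F$ be a Frobenius algebra
in $\D$. A projective right $F$-module is a direct summand of some
$W\ot F\simeq W\ot F^*$. This module is injective, since
$\Hom_F(-,W\ot F^*)\simeq\Hom(-,W)$ is exact. The $E$-module $E$ is
projective and not injective, so the module categories of $E$ and $F$
are not equivalent.

Finally, for a right $E$-module $M$ and a left $E$-module $N$ in $\D$
we have $\Hom_E(M,N^*)\simeq\Hom(M\ot_EN,\one)$. Every right module in
$\D$ is of the form $N^*$, so a flat $M$ is projective. If all modules
were flat, the category of right $E$-modules in $\D$ would be
semisimple, contrary to Step 5.
\end{proof}

As $\Hom(\one,E)=k$ is a Frobenius algebra, Theorem \ref{tensor}(2)
shows that $E$ has a non-zero right ideal $L$ with $\Hom(\one,L)=0$.

\begin{remark}\label{open}
The lengths of the tensor powers of $O$ grow faster than exponentially,
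so $\D$ is not the category of finite dimensional comodules over a Hopf
algebra. We have not decided whether a finite dimensional $H$-simple
comodule algebra over a cosemisimple Hopf algebra must be Frobenius in
$\M^H$. It must be if $H=kG$, by \cite{dnn}. It must also be if $H$ is
weakly finite: in that case all objects of $\M^H_A$ are projective
$A$-modules by \cite[Theorem 3.5]{sk}, cosemisimplicity then makes
$\M^H_A$ semisimple, and Corollary \ref{semisimple} applies. Theorem
\ref{delannoy} shows that a general proof would have to use more than
the semisimplicity and rigidity of the category.
\end{remark}

\end{document}
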